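\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{boxedminipage}
\usepackage{hyperref}

\newcommand{\problemdef}[4]{
\begin{center}
\begin{boxedminipage}{.99\textwidth}
\textsc{#1}\\[2pt]
\begin{tabular}{r p{0.8\textwidth}}
\textit{~~~~Instance:} & #2\\
\textit{#3:} & #4
\end{tabular}
\end{boxedminipage}
\end{center}}
\newcommand{\NP}{{\sf NP}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\sol}{\operatorname{sol}}
\newcommand{\iso}{\operatorname{iso}}
\newcommand{\step}[2]{\par\medskip\noindent{\bf #1.} {\em #2}\par\nopagebreak\smallskip\noindent\ignorespaces}

\title{Subset Vertex Cover for $(P_6+sP_2)$-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
The \NP-complete problem {\sc Subset Vertex Cover} asks, given a graph, a set~$T$ of its vertices and an integer~$k$, whether~$k$ vertices suffice to cover every edge with an end-vertex in~$T$.
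On $H$-free graphs it is known to be \NP-complete if~$H$ contains a cycle, a claw or an induced~$2P_3$, and polynomial-time solvable if~$H$ is an induced subgraph of $sP_2$, $sP_1+P_4$ or $sP_1+P_2+P_3$ for some~$s$.
Brettell et~al.\ left open the remaining infinitely many cases, among them $H=P_5$.
We settle all of them by proving that, for every fixed $s\geq 0$, the problem is polynomial-time solvable for $(P_6+sP_2)$-free graphs, even with vertex weights.
Hence, unless ${\sf P}=\NP$, {\sc Subset Vertex Cover} is polynomial-time solvable for $H$-free graphs exactly when~$H$ is an induced subgraph of $P_6+sP_2$ for some~$s$.
The proof extends the branching on nested neighbourhoods that Bonamy et~al.\ used for {\sc Independent Feedback Vertex Set}, and combines it with potential maximal cliques and minimum cuts.
\end{abstract}

\section{Introduction}\label{s-intro}

In a transversal problem we look for a small set of vertices that meets every subgraph of some kind, such as every edge, every cycle or every odd cycle.
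Each such problem has a subset variant, in which some vertices are marked as terminals and only the subgraphs that contain a terminal have to be met.
The subset variant is at least as hard as the original problem.
On a restricted class of inputs it may be strictly harder, and one would like to know for which classes this happens.

We study the most basic problem of this type.
Let $G=(V,E)$ be a graph and $T\subseteq V$.
A set $S\subseteq V$ is a {\em $T$-vertex cover} if it contains an end-vertex of every edge that has at least one end-vertex in~$T$.

\problemdef{Subset Vertex Cover}{a graph $G=(V,E)$, a set $T\subseteq V$ and an integer $k\geq 0$.}{Question}{does~$G$ have a $T$-vertex cover of size at most~$k$?}

In {\sc Weighted Subset Vertex Cover} each vertex~$v$ has a non-negative integer weight~$w(v)$, written in binary, and~$k$ bounds the total weight of the cover.
Taking $T=V$ gives {\sc Vertex Cover}, which is \NP-complete~\cite{Ka72}.

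A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to~$H$.
We write~$P_r$ for the $r$-vertex path, $G_1+G_2$ for the disjoint union of~$G_1$ and~$G_2$, and~$sG$ for the disjoint union of~$s$ copies of~$G$.
The {\em claw} is the star with three leaves.
Our aim is to determine the complexity of {\sc Subset Vertex Cover} on $H$-free graphs for every~$H$.

\subsection{Related Work}

{\sc Vertex Cover} is \NP-complete for $H$-free graphs if~$H$ has a cycle~\cite{Po74}, but polynomial-time solvable for claw-free graphs~\cite{Mi80}.
Lokshtanov et~al.~\cite{LVV14} gave a polynomial-time algorithm for $P_5$-free graphs, and Grzesik et~al.~\cite{GKPP22} gave one for $P_6$-free graphs.
Gartland and Lokshtanov~\cite{GL20} gave a quasi-polynomial-time algorithm for $P_r$-free graphs for every~$r$.
We refer to~\cite{NR26} for a recent account.

Brettell, Johnson, Paesani and Paulusma~\cite{BJPP22} studied subset transversal problems on $H$-free graphs and solved {\sc Subset Vertex Cover} for $(sP_1+P_4)$-free graphs.
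Brettell, Oostveen, Pandey, Paulusma, Rauch and van Leeuwen~\cite{BOPPRV25} then showed that the problem is \NP-complete for claw-free graphs and for $2P_3$-free graphs.
In particular it is \NP-complete for $P_7$-free graphs, so it behaves quite differently from {\sc Vertex Cover}.
They also gave polynomial-time algorithms for $sP_2$-free graphs and for $(sP_1+P_2+P_3)$-free graphs.
To our knowledge, these are the strongest previous results for $H$-free graphs.
They leave open the graphs $H=rP_1+sP_2+P_t$ with $r\geq 0$ and
\[
t=3,\ s\geq 2, \qquad\text{or}\qquad t=4,\ s\geq 1, \qquad\text{or}\qquad t\in\{5,6\},\ s\geq 0 .
\]
The case $H=P_5$ is left open in both papers.

The algorithms for {\sc Vertex Cover} do not carry over directly.
A $T$-vertex cover of~$G$ is a vertex cover of the graph obtained by deleting all edges between non-terminals, and this deletion may create long induced paths.
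Indeed, every bipartite graph arises in this way from a $2P_2$-free graph, obtained by making one partition class a clique of non-terminals.
An algorithm for $P_5$-free graphs must therefore solve {\sc Vertex Cover} on all bipartite graphs as well as on all $P_5$-free graphs.

\subsection{Our Contribution}

Our main result is that {\sc Weighted Subset Vertex Cover} is polynomial-time solvable for $(P_6+sP_2)$-free graphs for every fixed $s\geq 0$.
This covers every open case above and completes the classification (Theorem~\ref{t-dichotomy}).

We start from an idea in the algorithm of Bonamy et~al.~\cite{BDFJP19} for {\sc Independent Feedback Vertex Set} on $P_5$-free graphs, which builds on the colouring algorithm of Ho\`ang et~al.~\cite{HKLSS10}.
Take two independent sets in a $P_5$-free graph and a vertex that is adjacent to all of the first and none of the second.
Then the neighbourhoods between the two sets are nested, so guessing one extremal vertex removes all interaction between them.
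After a bounded number of such guesses, what is left can be passed to a standard problem, in their case {\sc $2$-Satisfiability}.

We replace the distinguishing vertex by a connected set.
In a $P_6$-free graph the relevant neighbourhoods need not be nested, but we show that all exceptions are adjacent to one further vertex of the solution.
Two guessed vertices then cut the graph into pieces that can be optimised separately.
Which parts of these optimal solutions to keep is decided by a minimum cut.

In Section~\ref{s-hard} we recall the known hardness results.
In Section~\ref{s-profit} we pass to a slightly more general problem and give the minimum cut step.
In Section~\ref{s-p6} we solve this problem for $P_6$-free graphs.
Here we use, as a black box, the family of potential maximal cliques constructed by Grzesik et~al.~\cite{GKPP22}.
In Section~\ref{s-sp2} we extend the algorithm to $(P_6+sP_2)$-free graphs.
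In Section~\ref{s-con} we compare our result with those for related problems and pose some questions.

\section{Hardness When~$H$ Contains a Cycle, a Claw or~$2P_3$}\label{s-hard}

The following theorem is known.
We include a short proof so that the dichotomy can be checked in one place.
To {\em subdivide} an edge~$t$ times is to replace it by a path with~$t$ new internal vertices.

\begin{theorem}[\cite{BOPPRV25,Po74}]\label{t-hard}
If~$H$ contains a cycle, an induced claw or an induced~$2P_3$, then {\sc Subset Vertex Cover} is \NP-complete for $H$-free graphs.
\end{theorem}

\begin{proof}
The problem is in \NP, and we reduce from {\sc Vertex Cover}.
Let~$G_0$ be a graph with~$m$ edges, and let~$G_t$ be obtained by subdividing every edge~$2t$ times.
The minimum size of a vertex cover of~$G_t$ exceeds that of~$G_0$ by exactly~$tm$~\cite{Po74}.
Let~$R$ be an independent set of~$G_t$, let~$G$ be obtained from~$G_t$ by adding any edges inside~$R$, and let $T=V(G)\setminus R$.
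Then the $T$-vertex covers of~$G$ are the vertex covers of~$G_t$.
It remains to make~$G$ $H$-free.

If~$H$ has a cycle, take $t=|V(H)|$ and $R=\emptyset$.
Every cycle of~$G$ then has more than $|V(H)|$ vertices.

If~$H$ has an induced claw, take $t=2$, let~$R$ consist of the neighbours in~$G_2$ of the original vertices, and turn the neighbourhood of each original vertex into a clique.
Every neighbourhood in~$G$ is then a union of two cliques, so~$G$ is claw-free.

If~$H$ has an induced~$2P_3$, take $t=1$ and turn $R=V(G_0)$ into a clique.
As~$T$ induces a matching, every~$P_3$ of~$G$ meets this clique, so~$G$ is $2P_3$-free.\qed
\end{proof}

\section{Independent Sets with Profits and Costs}\label{s-profit}

We first fix some notation.
Let $G=(V,E)$ be a graph on~$n$ vertices and let $S\subseteq V$.
We write~$G[S]$ for the subgraph induced by~$S$, we write~$N(S)$ for the set of vertices outside~$S$ with a neighbour in~$S$, and we put $N[S]=S\cup N(S)$.
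For a function~$f$ on~$V$ we put $f(S)=\sum_{v\in S}f(v)$.
The {\em components} of~$S$ are the vertex sets of the components of~$G[S]$, and~$S$ is {\em connected} if it has exactly one component.
Two disjoint sets are {\em anticomplete} if no edge joins them.
A vertex $v\notin S$ is {\em mixed} on~$S$ if it has both a neighbour and a non-neighbour in~$S$.
If~$v$ is mixed on a connected set~$S$, then there is an induced path $vxx'$ with $x,x'\in S$.

It is convenient to work with the following problem, in which terminals and non-terminals are not distinguished.

\problemdef{Net Profit Independent Set}{a graph $G=(V,E)$, profits $p:V\to\mathbb{Z}$ and costs $c:V\to\mathbb{Z}_{\geq 0}$.}{Task}{find an independent set~$J$ that maximises $p(J)-c(N(J))$.}

\begin{lemma}\label{l-reduce}
{\sc Weighted Subset Vertex Cover} reduces in polynomial time to {\sc Net Profit Independent Set} on the same graph.
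\end{lemma}

\begin{proof}
If~$S$ is a $T$-vertex cover, then $J=T\setminus S$ is independent and~$S$ contains $(T\setminus J)\cup(N(J)\setminus T)$.
Conversely, the latter set is a $T$-vertex cover for every independent set $J\subseteq T$, and its weight is $w(T)-w(J)+w(N(J)\setminus T)$.
Put $p(v)=w(v)$ and $c(v)=0$ for $v\in T$, and put $p(v)=-1$ and $c(v)=w(v)$ for $v\notin T$.
Deleting a vertex from an independent set adds nothing to its neighbourhood, so every optimal independent set lies in~$T$.
Hence the minimum weight of a $T$-vertex cover is~$w(T)$ minus the maximum net profit.\qed
\end{proof}

For $C\subseteq V$ and an independent set $J\subseteq C$, let
\[
\val_C(J)=p(J)-c(N(J)\cap C)
\]
be the net profit of~$J$ in~$G[C]$.
Number the vertices $v_1,\ldots,v_n$, and replace each~$p(v_i)$ by $2^np(v_i)+2^{i-1}$ and each~$c(v_i)$ by $2^nc(v_i)$.
An optimal set for the new instance is optimal for the old one, and distinct sets now have distinct values modulo~$2^n$.
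We assume from now on that this has been done.
Thus, for every $C\subseteq V$, a unique independent subset of~$C$ maximises~$\val_C$.
We denote it by~$\opt(C)$.

The next lemma is the selection problem of Rhys~\cite{Rh70}.
The same reduction to bipartite graphs underlies the algorithm for $sP_2$-free graphs in~\cite{BOPPRV25}.

\begin{lemma}\label{l-select}
Given $C\subseteq V$ and an independent set $M\subseteq C$, we can find in polynomial time the subset of~$M$ that maximises~$\val_C$.
If $\opt(C)\subseteq M$, then this subset is~$\opt(C)$.
\end{lemma}

\begin{proof}
It suffices to consider subsets of $M^+=\{v\in M : p(v)>0\}$.
Form the bipartite graph of all edges of~$G$ between~$M^+$ and $C\setminus M$, with weights~$p$ on~$M^+$ and weights~$c$ on $C\setminus M$.
For $J\subseteq M^+$, a heaviest independent set of this graph that meets~$M^+$ exactly in~$J$ has weight $\val_C(J)+c(C\setminus M)$.
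A maximum-weight independent set of a bipartite graph can be found by a minimum cut computation.\qed
\end{proof}

So it is enough to find an independent set that {\em contains} the optimum.
We will assemble such sets from the optima of smaller pieces.
Let~$J$ be an independent set.
A set $C\subseteq V$ is {\em closed} for~$J$ if $N(C)\subseteq N(J)$.

\begin{lemma}\label{l-closed}
If~$C$ is closed for $J=\opt(V)$, then $\opt(C)=J\cap C$.
\end{lemma}

\begin{proof}
As $N(C)\subseteq N(J)$, no vertex of~$J$ lies in~$N(C)$, so $J\setminus C$ is anticomplete to~$C$.
Hence $J^*=(J\setminus C)\cup\opt(C)$ is independent.
Moreover, $N(J^*)\setminus C\subseteq N(J\setminus C)\cup N(C)\subseteq N(J)$.
Since costs are non-negative,
\[
\val_V(J^*)-\val_V(J)\geq\val_C(\opt(C))-\val_C(J\cap C)\geq 0 .
\]
By uniqueness of the optimum, $J^*=J$.\qed
\end{proof}

\begin{definition}\label{d-enclose}
Let~$J$ be an independent set and $W\subseteq V$.
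A set~$Y$ {\em encloses~$J$ in~$W$} if $J\subseteq Y\subseteq W$ and every component~$B$ of~$Y$ that meets~$J$ satisfies $N(B)\cap W\subseteq N(J)$.
\end{definition}

\noindent
A component that consists of a single vertex of~$J$ always satisfies this condition.
No condition is placed on the components that avoid~$J$.

\section{Subset Vertex Covers of $P_6$-free Graphs}\label{s-p6}

In this section we first show that, in the following situation, two vertices determine a set that encloses~$J$.
We then apply this along a decomposition of the graph.

\begin{definition}\label{d-anchor}
A triple $(L,F,X)$ of pairwise disjoint vertex sets is {\em anchored} if~$L$ is connected, $L$ is anticomplete to~$X$, and every vertex of~$F$ is mixed on~$L$.
\end{definition}

The next lemma holds in every graph (see \figurename~\ref{f-cross}).
It takes the place of the observation in~\cite{BDFJP19} that a~$2P_2$ between two layers extends to a~$P_5$.

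\begin{lemma}\label{l-cross}
Let $(L,F,X)$ be anchored and let $J\subseteq X$ be independent.
Let $f,f'\in F\setminus N(J)$, $y,y'\in X$ and $j,j'\in J$ be such that $fy$, $f'y'$, $yj$ and~$y'j'$ are edges, while $fy'$, $f'y$ and~$y'j$ are not.
Then $L\cup\{f,f',y,y',j,j'\}$ contains an induced~$P_6$.
\end{lemma}

\begin{proof}
The hypotheses imply that the six named vertices are distinct.
Let $f'\ell\ell'$ be an induced path with $\ell,\ell'\in L$.
If~$y$ is adjacent to~$y'$, then $\ell'\ell f'y'yj$ is an induced~$P_6$.
If~$y$ is adjacent to~$j'$ but not to~$y'$, then $\ell'\ell f'y'j'y$ is an induced~$P_6$.
Otherwise take a shortest path from~$f$ to~$f'$ whose internal vertices, if any, lie in~$L$.
It extends to an induced path $jyf\cdots f'y'j'$ on at least six vertices.\qed
\end{proof}

\begin{figure}[t]
\begin{center}
\begin{tikzpicture}[vertex/.style={circle,fill=black,minimum size=5pt,inner sep=1pt}]
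\node[draw,rounded corners=8pt,minimum width=1cm,minimum height=1.6cm] (L) at (0,0) {$L$};
\node[vertex,label=above:$f$] (f) at (2,0.6) {};
\node[vertex,label=below:$f'$] (g) at (2,-0.6) {};
\node[vertex,label=above:$y$] (y) at (4,0.6) {};
\node[vertex,label=below:$y'$] (z) at (4,-0.6) {};
\node[vertex,label=above:$j$] (j) at (6,0.6) {};
\node[vertex,label=below:$j'$] (k) at (6,-0.6) {};
\draw[very thick] (L)--(f)--(y)--(j) (L)--(g)--(z)--(k);
\draw[thick,dashed] (f)--(z) (g)--(y) (z)--(j);
\end{tikzpicture}
\end{center}
\caption{The configuration of Lemma~\ref{l-cross}. Dashed lines are non-edges. Each of the pairs $ff'$, $yy'$ and~$yj'$ may be an edge or a non-edge.}\label{f-cross}
\end{figure}

\begin{lemma}\label{l-two}
Let $(L,F,X)$ be an anchored triple in a $P_6$-free graph and let $J\subseteq X$ be independent.
Then there is a set $Q\subseteq X\cup F$ with $|Q|\leq 2$ such that $X\setminus N(Q)$ encloses~$J$ in $X\cup F$.
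\end{lemma}

\begin{proof}
Let $F_0=F\setminus N(J)$, so $J\subseteq X\setminus N(F_0)$.
Let~$K$ be the union of the components of $X\setminus N(F_0)$ that meet~$J$, and let $S=N(K)\cap X$.

Every $y\in S$ has a neighbour $f\in F_0$, since $y\notin K$.
Suppose that~$y$ is mixed on a component of~$K$.
Then there are induced paths $yxx'$ with $x,x'\in K$ and $f\ell\ell'$ with $\ell,\ell'\in L$, and $\ell'\ell fyxx'$ is an induced~$P_6$.
Hence~$y$ is adjacent to all vertices of some component of~$K$.
This shows that $S\subseteq N(J)$.

If $S=\emptyset$, let $Q=\emptyset$.
Otherwise choose $y\in S$ with as few neighbours in~$F_0$ as possible, choose neighbours $f\in F_0$ and $j\in J$ of~$y$, and let $Q=\{f,j\}$.
Suppose that some $y'\in S$ is adjacent to neither~$f$ nor~$j$.
By the choice of~$y$, the vertex~$y'$ has a neighbour $f'\in F_0$ that is not adjacent to~$y$.
It also has a neighbour $j'\in J$, so Lemma~\ref{l-cross} gives an induced~$P_6$, a contradiction.
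Thus $S\subseteq N(Q)$ in both cases.

The set $Y=X\setminus N(Q)$ contains~$J$ and avoids~$S$.
Hence every component~$B$ of~$Y$ that meets~$J$ lies in~$K$.
Let $x\in N(B)\cap(X\cup F)$.
If $x\in F$, then $x\notin F_0$, because~$F_0$ is anticomplete to~$K$, and so $x\in N(J)$.
If $x\in S$, then $x\in N(J)$ as shown above.
Otherwise $x\in K\setminus Y$.
Then $Q=\{f,j\}$ and~$x$ is not adjacent to~$f$, so~$x$ is adjacent to~$j$.\qed
\end{proof}

We now describe the decomposition.
A graph is {\em chordal} if it has no induced cycle on four or more vertices.
A {\em minimal chordal completion} of~$G$ is a chordal graph obtained from~$G$ by adding an inclusion-wise minimal set of edges.
We rely on the following theorem of Grzesik et~al.

\begin{theorem}[\cite{GKPP22}]\label{t-gkpp}
Given a $P_6$-free graph~$G$, one can compute in polynomial time a family~${\cal F}$ of vertex sets with the following property.
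For every maximal independent set~$I$ of~$G$, there is a minimal chordal completion~$\widehat G$ of~$G$ such that no added edge has an end-vertex in~$I$ and every maximal clique of~$\widehat G$ belongs to~${\cal F}$.
\end{theorem}

Given a minimal chordal completion~$\widehat G$ of~$G$, we call its maximal cliques {\em bags}.
The {\em flaps} of a bag~$\Omega$ are the components of $V\setminus\Omega$ in~$G$.
Unless stated otherwise, adjacency and neighbourhoods still refer to~$G$.
The following facts are standard.

\begin{lemma}[see~\cite{BT01,GKPP22}]\label{l-bags}
Let~$\Omega$ be a bag.
\begin{enumerate}[(a)]
\item Any two non-adjacent vertices of~$\Omega$ have neighbours in a common flap of~$\Omega$.
\item If~$A$ is a flap of~$\Omega$, then $\Omega\setminus N(A)$ is non-empty and lies in a single component~$A^\Omega$ of $V\setminus N(A)$, and $N(A^\Omega)=N(A)$.
\item If~$A$ is a flap of~$\Omega$, then some bag~$\Omega'$ meets~$A$ and satisfies $N(A)\subseteq\Omega'\subseteq N[A]$.
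\end{enumerate}
\end{lemma}

\begin{proof}
Parts~(a) and~(b) are due to Bouchitt\'e and Todinca~\cite{BT01} and are also stated in Section~2 of~\cite{GKPP22}.
We prove~(c).
The set $S=N(A)$ is a clique of~$\widehat G$.
Gluing the chordal graphs $\widehat G[N[A]]$ and $\widehat G[V\setminus A]$ along~$S$ gives a chordal graph that contains~$G$.
By minimality this graph is~$\widehat G$, so no edge of~$\widehat G$ joins~$A$ to $V\setminus N[A]$.

In this paragraph adjacency refers to~$\widehat G$.
Choose $x\in A$ with as many neighbours in~$S$ as possible, and suppose that~$x$ is not adjacent to some $z\in S$.
Take a shortest path from~$x$ to~$z$ inside $A\cup\{z\}$.
Every neighbour of~$x$ in~$S$ is adjacent to both ends of this induced path, and hence, by chordality, to all its vertices.
So the neighbour of~$z$ on the path has more neighbours in~$S$ than~$x$ has, a contradiction.
Thus $S\cup\{x\}$ is a clique, and any bag that contains it is as required.\qed
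\end{proof}

\begin{theorem}\label{t-p6}
{\sc Net Profit Independent Set} is polynomial-time solvable for $P_6$-free graphs.
\end{theorem}

\begin{proof}
Compute the family~${\cal F}$ of Theorem~\ref{t-gkpp}.
For $\Omega\in{\cal F}$ and $Q\subseteq V$ with $|Q|\leq 2$, let ${\cal C}(\Omega,Q)$ be the set of components of $V\setminus(\Omega\cup N(Q))$.
Let~${\cal C}$ consist of~$V$ and the members of all the sets ${\cal C}(\Omega,Q)$.
For each $C\in{\cal C}$ we store an independent set $\sol(C)\subseteq C$, which is initially empty.

The algorithm runs for~$n$ rounds.
At the start of each round, let $M(\Omega,Q)$ be the union of the sets $\sol(C)$ over all $C\in{\cal C}(\Omega,Q)$.
We form the following {\em containers}:
\begin{enumerate}[(i)]
\item $M(\Omega,\{v\})\cup\{v\}$, for all $\Omega\in{\cal F}$ and $v\in\Omega$;
\item $(M(\Omega,Q_1)\cap A)\cup(M(\Omega,Q_2)\setminus A)$, for all $\Omega\in{\cal F}$, all components~$A$ of $V\setminus\Omega$ and all sets $Q_1,Q_2\subseteq V$ of size at most~$2$.
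\end{enumerate}
Each container is an independent set.
For every container~$M$ and every $C\in{\cal C}$, we use Lemma~\ref{l-select} to find the subset of $M\cap C$ that maximises~$\val_C$.
If this subset has a larger value than $\sol(C)$, it replaces $\sol(C)$.
After the last round we output $\sol(V)$.

To prove correctness, let $J=\opt(V)$.
Below, ``closed'' means closed for~$J$.
Apply Theorem~\ref{t-gkpp} to a maximal independent set that contains~$J$, and consider the bags and flaps of the resulting completion.
A set~$D$ is {\em good} if $D=V$, or if~$D$ is a flap of some bag and one of the following holds:
\begin{itemize}
\item $N(D)$ meets~$J$;
\item some component $L\neq D$ of $V\setminus N(D)$ meets~$J$ and satisfies $N(L)=N(D)$.
\end{itemize}
A bag~$\Omega$ {\em fits}~$D$ if it meets~$D$ and $N(D)\subseteq\Omega\subseteq N[D]$.
In that case every flap of~$\Omega$ that meets~$D$ is a proper subset of~$D$.
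Every bag fits~$V$, and by Lemma~\ref{l-bags}(c) every flap has a bag that fits it.

\step{Claim 1}{For every good set~$D$ there is a bag~$\Omega$ that fits~$D$ such that every flap of~$\Omega$ that meets $J\cap D$ is good.}
Call a flap {\em bad} if it meets $J\cap D$ and is not good, and suppose that every bag that fits~$D$ has a bad flap.
Choose such a bag~$\Omega$ and a bad flap~$A$ of it with~$|A|$ minimum.
As~$A$ is not good, $J$ avoids both~$N(A)$ and~$A^\Omega$.
Hence~$J$ avoids~$\Omega$.

We first show that $N(D)\subseteq N(A)$.
Suppose that $x\in N(D)\setminus N(A)$.
Then $x\in\Omega\setminus N(A)\subseteq A^\Omega$.
As~$D$ is good, $D\neq V$ and~$J$ avoids $N(D)\subseteq\Omega$, there is a component~$L$ as in the definition above.
The set~$L$ is connected, contains a neighbour of~$x$, and is disjoint from $N[D]\supseteq N(A)$.
So $L\subseteq A^\Omega$, which is impossible because~$L$ meets~$J$.

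Now let~$\Omega'$ be a bag that fits~$A$.
Then $N(D)\subseteq N(A)\subseteq\Omega'\subseteq N[A]\subseteq N[D]$, so~$\Omega'$ fits~$D$ and has a bad flap~$A'$.
By the minimality of~$|A|$, the flap~$A'$ does not meet~$A$.
It also avoids $N(A)\subseteq\Omega'$, so~$A$ is anticomplete to~$A'$.
The connected set~$A$ contains a vertex of $\Omega'\setminus N(A')$, and therefore $A\subseteq (A')^{\Omega'}$.
As~$A$ meets~$J$, it follows that~$A'$ is good.
This contradiction proves Claim~1.

\step{Claim 2}{Let~$D$ be good. From the end of round~$|D|$ onwards, $\sol(C)=J\cap C$ for every closed set $C\in{\cal C}$ with $C\subseteq D$.}
We use induction on~$|D|$.
By Lemma~\ref{l-closed}, $J\cap C=\opt(C)$ for every closed set~$C$, so once this set is stored it is never replaced.
In particular, the claim holds from the start if $J\cap D=\emptyset$.
Assume that $J\cap D\neq\emptyset$.
By Lemma~\ref{l-select}, it suffices to show that some container of round~$|D|$ contains $J\cap D$.

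Take~$\Omega$ as in Claim~1, and let $A_1,\ldots,A_k$ be the flaps of~$\Omega$ that meet $J\cap D$.
They are good and smaller than~$D$.
By induction, at the start of round~$|D|$,
\begin{equation}\label{e-known}
\sol(B)=J\cap B\quad\text{for every closed $B\in{\cal C}$ that lies in some~$A_i$.}
\end{equation}

\step{Case 1}{The bag~$\Omega$ contains a vertex $v\in J$.}
No added edge is incident with~$v$, so $\Omega\subseteq N[v]$.
Thus ${\cal C}(\Omega,\{v\})$ consists of the components of $V\setminus N[v]$.
These are closed, since their neighbours lie in~$N(v)$.
Each vertex of $J\cap D$ other than~$v$ belongs to such a component, and this component lies in some~$A_i$.
By~\eqref{e-known}, the container $M(\Omega,\{v\})\cup\{v\}$ contains $J\cap D$.

\step{Case 2}{The bag~$\Omega$ avoids~$J$.}
Then $J\cap D\subseteq A_1\cup\cdots\cup A_k$ and $k\geq 1$.
Let $F_i=N(A_i)\setminus N(J)$.
As~$A_i$ meets~$J$, every vertex of~$F_i$ is mixed on~$A_i$.

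We claim that the sets~$F_i$ are nested.
Suppose that $f\in F_h\setminus F_i$ and $f'\in F_i\setminus F_h$.
Then~$f$ has no neighbour in~$A_i$ and~$f'$ has none in~$A_h$.
By Lemma~\ref{l-bags}(a), there is an induced path from~$f$ to~$f'$ that is an edge or has all its internal vertices in one flap of~$\Omega$.
That flap is neither~$A_h$ nor~$A_i$.
Extending the path by two vertices of~$A_h$ at~$f$ and by two vertices of~$A_i$ at~$f'$ gives an induced path on at least six vertices, a contradiction.
So we may assume that $F_i\subseteq F_1$ for every~$i$.

Let $X_1=A_1$ and $X_2=A_2\cup\cdots\cup A_k$.
As~$A_1$ is good and~$N(A_1)$ avoids~$J$, some component $L\neq A_1$ of $V\setminus N(A_1)$ meets~$J$ and has $N(L)=N(A_1)$.
Every vertex of~$F_1$ is mixed on~$L$.
Hence both $(L,F_1,X_1)$ and $(A_1,F_1,X_2)$ are anchored.
For $t\in\{1,2\}$, Lemma~\ref{l-two} gives a set~$Q_t$ of size at most~$2$ such that $X_t\setminus N(Q_t)$ encloses $J\cap X_t$ in $X_t\cup F_1$.

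Let~$B$ be a component of $X_t\setminus N(Q_t)$ that meets~$J$.
Then $B\in{\cal C}(\Omega,Q_t)$ and $B\subseteq A_i$ for some~$i$.
The neighbours of~$B$ in $X_t\cup F_1$ lie in~$N(J)$.
Its other neighbours lie in $N(A_i)\setminus F_i\subseteq N(J)$.
So~$B$ is closed, and $\sol(B)=J\cap B$ by~\eqref{e-known}.
It follows that the container $(M(\Omega,Q_1)\cap A_1)\cup(M(\Omega,Q_2)\setminus A_1)$ contains $J\cap D$.
This proves Claim~2.

\medskip
Claim~2 with $C=D=V$ shows that the algorithm outputs~$J$.
As for the running time, the family~${\cal C}$ has $O(|{\cal F}|n^3)$ members, and each of the~$n$ rounds has $O(|{\cal F}|n^5)$ containers.
So we apply Lemma~\ref{l-select} polynomially many times.\qed
\end{proof}

\section{Subset Vertex Covers of $(P_6+sP_2)$-free Graphs}\label{s-sp2}

Let $s\geq 1$ and let~$G$ be $(P_6+sP_2)$-free.
For an edge~$ab$, write~$G_{ab}$ for the graph obtained from~$G$ by deleting $N[\{a,b\}]$.
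This graph is $(P_6+(s-1)P_2)$-free.
We aim to enclose the optimum by a set whose relevant components are single vertices or lie in~$G_{ab}$, so that we can recurse.
For this we need a version of Lemma~\ref{l-two} for graphs that may contain an induced~$P_6$.
For $s\geq 0$, consider the following statement.

\begin{description}
\item[$(E_s)$] Given a $(P_6+sP_2)$-free graph~$G$ and an anchored triple $(L,F,X)$, one can compute in polynomial time a family ${\cal Y}(G;L,F,X)$ of subsets of~$X$ such that every independent set $J\subseteq X$ is enclosed in $X\cup F$ by a member of the family.
\end{description}

\noindent
We first show how~$(E_s)$ is used, and then prove it by induction.
Given an independent set~$J$, we call a vertex {\em light} if it has at least one neighbour in~$J$ and, subject to this, as few as possible.
For a vertex set~$Y$, let $\iso(Y)$ be the set of isolated vertices of~$G[Y]$.

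\begin{lemma}\label{l-peel}
Suppose that~$(E_s)$ holds.
Given a $(P_6+sP_2)$-free graph $G=(V,E)$, one can compute in polynomial time a family~${\cal P}(G)$ of subsets of~$V$ with the following property.
For every independent set~$J$, every light vertex~$a$ and every $b\in J\cap N(a)$, there is a set $Y\in{\cal P}(G)$ such that
\begin{enumerate}[(a)]
\item $Y$ encloses~$J$ in~$V$;
\item $J\cap N(a)\subseteq\iso(Y)$;
\item every component of~$Y$ that meets $J\setminus N(a)$ is disjoint from $N[\{a,b\}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each ordered pair $(a,b)$ of adjacent vertices, let $F=N(a)\setminus N[b]$ and $X=V\setminus N[\{a,b\}]$.
Then $(\{a,b\},F,X)$ is anchored, and~$V$ is partitioned into $X$, $F$ and~$N[b]$.
For each $Y_1\in{\cal Y}(G;\{a,b\},F,X)$, we put into~${\cal P}(G)$ the set
\[
Y=Y_1\cup F'\cup\{b\},\qquad\text{where } F'=F\setminus N(Y_1).
\]
Note that $Y_1$, $F'$ and~$\{b\}$ are pairwise anticomplete.

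Let $J$, $a$ and~$b$ be as in the statement.
Then $J_1=J\setminus N(a)$ lies in~$X$, and we choose~$Y_1$ so that it encloses~$J_1$ in $X\cup F$.
No vertex of $X\cup F$ is adjacent to~$b$, and~$a$ is light.
Therefore
\begin{equation}\label{e-light}
\text{every vertex of $X\cup F$ with a neighbour in~$J$ has a neighbour in~$J_1$.}
\end{equation}

Let $j\in J\cap F$, and suppose that~$j$ has a neighbour $x\in Y_1$.
By~\eqref{e-light}, the component of~$Y_1$ that contains~$x$ meets~$J_1$.
As~$Y_1$ encloses~$J_1$ in $X\cup F$, we get $j\in N(J_1)$, which is impossible.
So $j\in F'$.
Also, $j$ has no neighbour in~$F'$, since by~\eqref{e-light} such a neighbour would have a neighbour in $J_1\subseteq Y_1$.
As $J\cap N(a)=(J\cap F)\cup\{b\}$, this proves~(b) and shows that $J\subseteq Y$.

Every component~$B$ of~$Y$ that meets~$J_1$ is a component of~$Y_1$, which gives~(c).
The neighbours of~$B$ in $X\cup F$ lie in~$N(J_1)$, and its other neighbours lie in~$N(b)$.
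Together with~(b), this gives~(a).\qed
\end{proof}

We also use that, for fixed $s\geq 1$, an $sP_2$-free graph has $O(n^{2s})$ maximal independent sets~\cite{BY89}, and that these can be listed in polynomial time~\cite{TIAS77}.

\begin{lemma}\label{l-enclose}
The statement~$(E_s)$ holds for every $s\geq 0$.
\end{lemma}

\begin{proof}
For $s=0$ we take the sets $X\setminus N(Q)$ from Lemma~\ref{l-two}.
Let $s\geq 1$ and assume~$(E_{s-1})$.
If $F=\emptyset$, then the family~$\{X\}$ suffices.
Otherwise~$L$ contains an edge, so~$G[X]$ is $(P_6+(s-1)P_2)$-free, and Lemma~\ref{l-peel} applies to all its induced subgraphs.

A {\em key} is either the empty set or a pair $\{f,j\}$ of non-adjacent vertices with $f\in F$ and $j\in X$.
For a key~$Q$, let $X_Q=X\setminus N(Q)$, and let~${\cal P}$ be the union of the families ${\cal P}(G[X_Q])$ over all keys.
For a key~$Q$ and an edge~$ab$ of~$G[X_Q]$, let $Q_F=Q\cap F$ and define
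\begin{align*}
L'&=L\cup Q_F,\\
F'&=\bigl((F\setminus Q_F)\cup(X\cap N(Q_F))\bigr)\setminus N[\{a,b\}],\\
X'&=X_Q\setminus N[\{a,b\}].
\end{align*}
The set~$L'$ is connected and anticomplete to~$X_Q$, and every vertex of~$F'$ is mixed on~$L'$.
So $(L',F',X')$ is an anchored triple in~$G_{ab}$, to which~$(E_{s-1})$ applies.

We let ${\cal Y}(G;L,F,X)$ consist of the following sets:
\begin{enumerate}[(i)]
\item $X_Q$, for every key~$Q$;
\item $\iso(Y_1\cap Y_2)\cup(M\cap Y_1\cap Y_2)$, for all $Y_1,Y_2\in{\cal P}$, every set~$P$ that induces a~$P_6$ in~$G$, and every maximal independent set~$M$ of $G[V\setminus N[P]]$;
\item $\iso(Y_1)\cup(Y_1\cap Y_2)$, for every key~$Q$, every edge~$ab$ of~$G[X_Q]$, every $Y_1\in{\cal P}(G[X_Q])$ and every $Y_2\in{\cal Y}(G_{ab};L',F',X')$.
\end{enumerate}
The graph $G[V\setminus N[P]]$ in~(ii) is $sP_2$-free, so the family can be computed in polynomial time.

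Now let $J\subseteq X$ be independent and let $F_0=F\setminus N(J)$.
A key~$Q$ is {\em valid} if $Q\subseteq F_0\cup J$, in which case $J\subseteq X_Q$.
A vertex is {\em accessible} if, for some valid key~$Q$, it is light for~$J$ in the graph~$G[X_Q]$.
We distinguish three cases.

\step{Case 1}{For some valid key~$Q$, no vertex of~$X_Q$ has a neighbour in~$J$.}
Every component of~$X_Q$ that meets~$J$ is then a single vertex, so~$X_Q$ encloses~$J$ in $X\cup F$.

\step{Case 2}{There are accessible vertices~$y$ and~$y'$, possibly equal, and a set~$P$ that induces a~$P_6$, such that $J\cap N[P]\subseteq N(y)\cup N(y')$.}
By Lemma~\ref{l-peel}, there are sets $Y_1,Y_2\in{\cal P}$, both containing~$J$, with $J\cap N(y)\subseteq\iso(Y_1)$ and $J\cap N(y')\subseteq\iso(Y_2)$.
Hence $J\cap N[P]\subseteq\iso(Y_1\cap Y_2)$.
The set $J\setminus N[P]$ lies in a maximal independent set~$M$ of $G[V\setminus N[P]]$.
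The corresponding set in~(ii) is independent and contains~$J$, so it encloses~$J$ in $X\cup F$.

\step{Case 3}{Neither Case~1 nor Case~2 applies.}
As Case~1 does not apply, $G[X_Q]$ has a light vertex for every valid key~$Q$, including $Q=\emptyset$.

We first show that some accessible vertex has no neighbour in~$F_0$.
Choose an accessible vertex~$y$ with as few neighbours in~$F_0$ as possible, and suppose that it has a neighbour $f\in F_0$.
Let $j\in J$ be a neighbour of~$y$.
The key $\{f,j\}$ is valid, so there is an accessible vertex~$y'$ that is adjacent to neither~$f$ nor~$j$.
It has a neighbour $j'\in J$, and by the choice of~$y$ it has a neighbour $f'\in F_0$ that is not adjacent to~$y$.
By Lemma~\ref{l-cross}, some set $P\subseteq L\cup\{f,f',y,y',j,j'\}$ induces a~$P_6$.
Since $L\cup\{f,f'\}$ is anticomplete to~$J$, we have $J\cap N[P]\subseteq N(y)\cup N(y')$.
So Case~2 applies, a contradiction.

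Hence there are a valid key~$Q$ and a light vertex~$a$ of~$G[X_Q]$ that has no neighbour in~$F_0$.
Let $b\in J$ be a neighbour of~$a$.
We claim that
\begin{equation}\label{e-outside}
\text{every neighbour of~$a$ in $F\cup(X\setminus X_Q)$ lies in~$N(J)$.}
\end{equation}
For neighbours in~$F$ this holds by the choice of~$a$.
Suppose that~$a$ has a neighbour $x\in X\setminus X_Q$ with $x\notin N(J)$.
Then $Q=\{f,j\}$ with $f\in F_0$ and $j\in J$, and~$x$ is adjacent to~$f$.
Let $f\ell\ell'$ be an induced path with $\ell,\ell'\in L$.
Then $\ell'\ell fxab$ is an induced~$P_6$, and its vertex set~$P$ satisfies $J\cap N[P]\subseteq N(a)$.
So Case~2 applies with $y=y'=a$.
This contradiction proves~\eqref{e-outside}.

Let $Y_1\in{\cal P}(G[X_Q])$ be the set given by Lemma~\ref{l-peel} for $J$, $a$ and~$b$.
The set $J_1=J\setminus N(a)$ lies in~$X'$, so some $Y_2\in{\cal Y}(G_{ab};L',F',X')$ encloses~$J_1$ in $X'\cup F'$.
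The set $Y=\iso(Y_1)\cup(Y_1\cap Y_2)$ is of type~(iii), and $J\subseteq Y\subseteq Y_1$.
We show that~$Y$ encloses~$J$ in $X\cup F$.

Let~$B$ be a component of~$Y$ that meets~$J$.
We may assume that $|B|\geq 2$.
Then~$B$ avoids $\iso(Y_1)$, so $B\subseteq Y_1\cap Y_2$ and~$B$ meets~$J_1$.
Let $x\in N(B)\cap(X\cup F)$, and note that $x\notin Y$.
There are three possibilities.
\begin{itemize}
\item Suppose that $x\in X_Q\setminus Y_1$.
Then $x\in N(J)$, because~$Y_1$ encloses~$J$ in~$X_Q$.
\item Suppose that $x\in Y_1$.
Then $x\notin Y_2$.
As~$x$ lies in the component of~$Y_1$ that contains~$B$, Lemma~\ref{l-peel}(c) gives $x\in X'$.
So $x\in N(J_1)$, because~$Y_2$ encloses~$J_1$ in $X'\cup F'$.
\item Suppose that $x\in F\cup(X\setminus X_Q)$.
If~$x$ is adjacent to~$a$, then $x\in N(J)$ by~\eqref{e-outside}.
If~$x$ is adjacent to~$b$ or to a vertex of $Q\cap J$, then also $x\in N(J)$.
Otherwise, as $x\notin Q_F$ because $B\subseteq X_Q$, we have $x\in F'$.
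Again $x\in N(J_1)$ by the choice of~$Y_2$.
\end{itemize}
Thus $x\in N(J)$ in each case, which completes the proof.\qed
\end{proof}

We can now prove our main result.

\begin{theorem}\label{t-main}
For every fixed $s\geq 0$, {\sc Net Profit Independent Set} and {\sc Weighted Subset Vertex Cover} are polynomial-time solvable for $(P_6+sP_2)$-free graphs.
\end{theorem}

\begin{proof}
By Lemma~\ref{l-reduce} it suffices to consider the first problem.
We use induction on~$s$, with Theorem~\ref{t-p6} as the case $s=0$.
Let $s\geq 1$, and compute~${\cal P}(G)$ using Lemmas~\ref{l-peel} and~\ref{l-enclose}.
For each $Y\in{\cal P}(G)\cup\{V\}$ we do the following.
We determine by brute force which components~$B$ of~$Y$ induce $(P_6+(s-1)P_2)$-free graphs, and for each of them we compute $\opt(B)$ recursively.
The union~$M_Y$ of these sets is independent, and we apply Lemma~\ref{l-select} to~$V$ and~$M_Y$.
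Finally we output the best set found.

Let $J=\opt(V)$.
If $N(J)=\emptyset$, let $Y=V$.
Otherwise let~$Y$ be given by Lemma~\ref{l-peel} for some light vertex~$a$ and some $b\in J\cap N(a)$.
In both cases $J\subseteq Y$, and each component~$B$ of~$Y$ that meets~$J$ is closed for~$J$ and either is a single vertex or lies in~$G_{ab}$.
So the algorithm computes $\opt(B)$, which equals $J\cap B$ by Lemma~\ref{l-closed}.
Hence $J\subseteq M_Y$, and the algorithm outputs~$J$.

The recursion has depth~$s$, and each call makes polynomially many further calls.
So the running time is polynomial.\qed
\end{proof}

\begin{theorem}\label{t-dichotomy}
If~$H$ is an induced subgraph of $P_6+sP_2$ for some $s\geq 0$, then {\sc Weighted Subset Vertex Cover} is polynomial-time solvable for $H$-free graphs.
For every other graph~$H$, even {\sc Subset Vertex Cover} is \NP-complete for $H$-free graphs.
\end{theorem}

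\begin{proof}
The first statement follows from Theorem~\ref{t-main}.
For the second, by Theorem~\ref{t-hard} it suffices to show that a graph~$H$ with no cycle, no induced claw and no induced~$2P_3$ is an induced subgraph of some $P_6+sP_2$.
Such a graph is a disjoint union of paths, at most one of which has three or more vertices.
That path has at most six vertices, because~$P_7$ contains an induced~$2P_3$.\qed
\end{proof}

\noindent
{\bf Remark 1.}
The algorithm returns a minimum-weight $T$-vertex cover, and not only its weight.
By the reduction in the proof of Lemma~\ref{l-reduce}, Theorem~\ref{t-dichotomy} also classifies {\sc Net Profit Independent Set}, which is \NP-hard in all the cases that Theorem~\ref{t-main} does not cover.

\section{Conclusions}\label{s-con}

We have determined the complexity of {\sc Subset Vertex Cover} on $H$-free graphs for every graph~$H$, and the weighted and unweighted problems turn out to have the same classification.
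Table~\ref{t-table} compares the problem with three related ones on $P_r$-free graphs.
The subset variants of {\sc Feedback Vertex Set} and {\sc Odd Cycle Transversal} are \NP-complete already for split graphs~\cite{BJPP22,FHKPV14}, which are $P_5$-free.
In contrast, {\sc Subset Vertex Cover} stays tractable up to $r=6$.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
& $r\leq 4$ & $r=5$ & $r=6$ & $r\geq 7$\\
\hline
{\sc Vertex Cover} & P & P~\cite{LVV14} & P~\cite{GKPP22} & QP~\cite{GL20}\\
\hline
{\sc Subset Vertex Cover} & P~\cite{BJPP22} & {\bf P} & {\bf P} & NPC~\cite{BOPPRV25}\\
\hline
{\sc Subset Feedback Vertex Set} & P~\cite{BJPP22} & NPC~\cite{FHKPV14} & NPC & NPC\\
\hline
{\sc Subset Odd Cycle Transversal} & P~\cite{BJPP22} & NPC~\cite{BJPP22} & NPC & NPC\\
\hline
\end{tabular}
\vspace*{2mm}
\caption{Four transversal problems on $P_r$-free graphs. The entries P and QP mean solvable in polynomial and quasi-polynomial time, and NPC means \NP-complete. The bold entries follow from Theorem~\ref{t-main}.}\label{t-table}
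\end{table}

Our result can also be phrased for probe graphs.
A graph is {\em probe $H$-free} if it can be made $H$-free by adding edges inside an independent set~$R$.
By Theorem~\ref{t-main}, a maximum-weight independent set of a probe $(P_6+sP_2)$-free graph can be found in polynomial time, provided that~$R$ and the added edges are given.
We do need these edges, for instance when we apply Theorem~\ref{t-gkpp}.
We do not know whether it is enough to be given~$R$ alone.

Finally, our algorithm is far from practical.
It inherits the running time of Theorem~\ref{t-gkpp}, and the exponent in our bound on the size of the families in Lemma~\ref{l-enclose} roughly doubles whenever~$s$ increases by one.
It would be interesting to know whether an exponent linear in~$s$ can be achieved.

\end{document}
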